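\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RG}{\mathbb{R}_{\mathcal G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[{\L}ojasiewicz inequalities for Gaussian population risks]
{{\L}ojasiewicz inequalities for Gaussian population risks}
\author{Claude}
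\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The risk of a neural network with analytic activations satisfies the {\L}ojasiewicz gradient inequality when the data have compact support, as shown by Dereich-Kassing \cite{DK}. For Gaussian data the risk can fail to be analytic, even at a global minimum. We prove that the inequality still holds at every parameter, for networks of any depth and width with sigmoid, tanh, softplus, SiLU or GELU activations. In fact the risk is locally definable in the o-minimal structure of multisummable functions. It follows that bounded trajectories of gradient flow and of stochastic gradient descent converge. It also follows that population EM for Gaussian location mixtures with fixed weights converges from every initial point, in every dimension and for any number of components.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

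Let $X$ be a random vector in $\R^d$, and let $\ell(\theta,x)$ be the loss of a model with parameter $\theta\in\R^N$ on the input $x$. The population risk of the model is
\[
\cL(\theta)=\EE\,\ell(\theta,X).
\]
Gradient flow, online stochastic gradient descent and the population EM algorithm are all descent methods for such a function. Under mild hypotheses their limit points are critical points of $\cL$. For overparametrized models the critical points come in continuous families, so different subsequences might have different limits. This does happen for general smooth functions \cite{AMA}.

The standard way to rule it out is the gradient inequality of {\L}ojasiewicz \cite{Loj}. We say that $\cL$ satisfies the {\L}ojasiewicz inequality at $\theta_*$ if there are $\beta\in(\frac12,1)$ and $C>0$ such that
\begin{equation}\label{loj}
|\cL(\theta)-\cL(\theta_*)|^{\beta}\le C\,|\nabla\cL(\theta)|
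\end{equation}
for all $\theta$ near $\theta_*$. {\L}ojasiewicz proved \eqref{loj} for real analytic functions, and Kurdyka \cite{Kur} extended the theory to functions definable in o-minimal structures. Convergence is now known under this hypothesis for a wide range of algorithms; see for instance \cite{AMA,AB,DK,IJ}. What remains in a given problem is to verify it.

For a finite data set, $\cL$ is a finite sum and inherits analyticity from $\ell$. For neural networks with continuous data, the general results require compact support. Dereich-Kassing \cite[Theorem 4.2]{DK} proved that $\cL$ is analytic when the activation and the loss are analytic and the data are compactly supported. Eberle-Jentzen-Riekert-Weiss \cite{EJRW} and Jentzen-Riekert \cite{JR} treated ReLU networks with piecewise polynomial densities and targets on a cube. The integration theorems of Comte-Lion-Rolin \cite{CLR} and Cluckers-Miller \cite{CM} concern globally subanalytic functions and their logarithms. They apply neither to the Gaussian density nor to a sigmoid on the whole line.

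This leaves out Gaussian data, the most common model in the theory of learning. Gaussian mixtures also arise from finite data sets as soon as Gaussian noise is added to the inputs, as in the training of denoisers. Here analyticity really fails. If $X$ is a standard Gaussian on $\R$ and $\tanh^2z=\sum a_jz^{2j}$, then the Taylor series of $\EE\tanh^2(\theta X)$ at its global minimum $\theta=0$ is
\[
\sum_j a_j\,(2j-1)!!\;\theta^{2j}.
\]
This series has radius of convergence zero, because $\tanh$ has poles. The same happens for $\theta^2/2-\EE\log\cosh(\theta X)$, which is the risk, up to a constant, of fitting the mixture $\frac12N(\theta,1)+\frac12N(-\theta,1)$ to $X$. The failure of analyticity for normal mixtures is familiar from singular learning theory \cite{Wat}. Smoothness is no substitute: the ReLU risk $\EE\max(\theta X-1,0)^2$ is smooth and has an isolated zero of infinite order at $\theta=0$, so it violates \eqref{loj}.

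To our knowledge, it has been open whether \eqref{loj} holds for general smooth networks with Gaussian data. Our main result shows that it does.

\begin{thm}\label{thm1}
Let $\Omega\subset\R^N$ be open, let $\ell:\Omega\times\R^d\to\R$ be a network loss, and let $X$ be a standard Gaussian vector. Then $\cL$ is smooth, and its restriction to every compact box in $\Omega$ is definable in the polynomially bounded o-minimal structure $\RG$. In particular, $\cL$ satisfies the {\L}ojasiewicz inequality at every point of $\Omega$.
\end{thm}

Network losses and the structure $\RG$ are defined in Section~\ref{sec2}. The theorem covers fully connected, convolutional and residual networks of any size, with sigmoid, tanh, arctan, erf, softplus, SiLU, Mish or GELU activations, and with squared, logistic or cross-entropy loss. The data may follow any finite Gaussian mixture. The labels may depend on the component or come from a teacher network. Normalization and attention layers are not covered, and the exponent $\beta$ is not explicit.

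Combining Theorem~\ref{thm1} with known convergence criteria gives the following.

\begin{thm}\label{thm2}
Let $\ell$ and $\cL$ be as in Theorem~\ref{thm1}, with $\Omega=\R^N$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item A solution of $\dot\theta=-\nabla\cL(\theta)$ on $[0,\infty)$ either tends to infinity or converges to a critical point at rate $O(t^{-\nu})$ for some $\nu>0$.
\item Suppose that the iterates $\theta_{n+1}=\theta_n-\eta\nabla\cL(\theta_n)$ stay in a compact convex set on which $\nabla\cL$ is $H$-Lipschitz, and that $0<\eta<2/H$. Then they converge to a critical point at rate $O(n^{-\nu})$ for some $\nu>0$.
\item Let $X_1,X_2,\dots$ be independent copies of $X$, and let $\theta_0\in\R^N$, $\eta>0$ and $\gamma\in(\frac23,1]$. Almost surely on the event that they stay bounded, the iterates
\[
\theta_n=\theta_{n-1}-\eta\, n^{-\gamma}\,\nabla_\theta\ell(\theta_{n-1},X_n)
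\]
converge to a critical point of $\cL$.
\end{enumerate}
\end{thm}

Our second application concerns the EM algorithm for fitting a mixture $\sum_{i=1}^k\pi_iN(\mu_i,I)$ with positive weights to a random vector $Y$ in $\R^d$. One step of population EM is
\begin{equation}\label{em}
\mu_i^+=\frac{\EE[\psi_i(Y)Y]}{\EE\,\psi_i(Y)},
\qquad\text{where}\quad
\psi_i(y)=\frac{\pi_ie^{-|y-\mu_i|^2/2}}{\sum_j\pi_je^{-|y-\mu_j|^2/2}}.
\end{equation}
The weights are either fixed, or free and updated by $\pi_i^+=\EE\,\psi_i(Y)$.

The classical theory of Wu \cite{Wu} gives convergence of the iterates under additional hypotheses, such as discreteness of the stationary points on a level set. Xu-Hsu-Maleki \cite{XHM} gave a global analysis for two components. For more components there are local results for well separated mixtures, such as \cite{ZLS}, and results for overparametrized gradient EM with random initialization \cite{ZXFD}. Recently, convergence to a single stationary mixing distribution was proved in dimension one with free weights \cite[Proposition C.1]{Uni}. The next theorem makes no assumption on the dimension, the separation, or the numbers of true and fitted components.

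\begin{thm}\label{thm3}
Let $Y$ follow a finite Gaussian mixture.
\begin{enumerate}[label=\normalfont(\roman*)]
\item With fixed or free weights, suppose that a population EM sequence has a limit point with positive weights. Then this point is a fixed point, and the whole sequence converges to it at rate $O(n^{-\nu})$ for some $\nu>0$.
\item Suppose that the components of $Y$ have a common positive definite covariance. Then population EM with fixed weights converges, at such a rate, from every initial point.
\end{enumerate}
\end{thm}

The limit need not be a global maximum of the likelihood, since bad local maxima exist \cite{JZBWJ}.

The divergent series above is Borel summable. Building on Tougeron \cite{Tou}, van den Dries-Speissegger \cite{DS} showed that multisummable functions generate the o-minimal structure $\RG$. Grimm-Ravazzini-van Vliet \cite{GRV} used their theorem to prove that certain partition functions are tame in the coupling constant. Our setting has two further difficulties. The hyperplanes across which the neurons switch move with $\theta$ and can degenerate. Also, many weights can tend to zero at unrelated rates, so there is no single variable in which to sum.

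We first cut $\R^d$ into simplicial cones depending on $\theta$. On each cone, every neuron is a linear function plus a bounded holomorphic function of nonnegative linear forms [Lemma~\ref{lem:structure}]. We cut only along hyperplanes through the origin. Cuts along affine hyperplanes would create flat terms as in the ReLU example, and nonzero flat terms are not definable in $\RG$.

We then expand the integrand on each cone in a geometrically convergent series of entire functions [Proposition~\ref{prop:series}]. The integral of each term must be continued to complex weights with arguments slightly larger than $\pi/4$. To estimate the continuation we bend the contour of integration, so that at each scale its direction is adapted to the weights that are active at that scale [Lemma~\ref{lem:contour}]. This produces the decomposition required in the definition of $\RG$ [Proposition~\ref{prop:integral}].

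The paper is organized as follows. Section~\ref{sec2} contains the definitions and the two theorems that we quote. In Section~\ref{sec3} we represent a network loss on cones. In Section~\ref{sec4} we construct the entire approximations, and in Section~\ref{sec5} we prove that the integrals over cones are definable. Theorems~\ref{thm1}--\ref{thm3} are proved in Section~\ref{sec6}. The appendix recalls two standard arguments.

\section{Preliminaries}\label{sec2}

In this section we define network losses and recall the facts about $\RG$ that we need. A box is a product of compact intervals of positive length. We take arguments in $(-\pi,\pi]$ and set $\arg0=0$. For $R>0$, define the wedge
\[
\cW_R=\{z\in\CC:\ \re z-|\im z|>R\}.
\]

A real analytic function $\sigma:\R\to\R$ is called \emph{admissible} if, for each choice of sign, $z\mapsto\sigma(\pm z)$ extends holomorphically to some wedge $\cW_{R_0}$, and there are $a_\pm,b_\pm\in\R$ with
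\[
\lim_{R\to\infty}\ \sup_{z\in\cW_R}|\sigma(\pm z)-a_\pm z-b_\pm|=0.
\]
The sigmoid, tanh, softplus, SiLU and Mish functions
\[
\frac1{1+e^{-z}},\quad \tanh z,\quad \log(1+e^z),\quad \frac z{1+e^{-z}},\quad z\tanh\log(1+e^z)
\]
are admissible. Indeed, the error is $O(|z|e^{-\re z})$, and $|z|\le\sqrt2\re z$ on $\cW_R$. For $\arctan$ the error is $O(|z|^{-1})$. If $\Phi$ is the normal distribution function, then on $\cW_R$ we have
\[
|\Phi(-z)|=|1-\Phi(z)|=\frac1{\sqrt{2\pi}}\Big|\int_0^\infty e^{-(z+s)^2/2}\,ds\Big|\le e^{-\re(z^2)/2}\le e^{-R|z|/2}.
\]
Hence erf and the GELU function $z\Phi(z)$ are admissible as well.

Fix an open set $\Omega\subset\R^N$. The \emph{network functions} form the smallest class of functions $u(\theta,x)$ on $\Omega\times\R^d$ that contains $1,x_1,\dots,x_d$ and is closed under
\begin{enumerate}[label=\normalfont(\alph*)]
\item addition, and multiplication by real analytic functions of $\theta$;
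\item $u\mapsto\sigma(u)$, for every admissible $\sigma$.
\end{enumerate}
A \emph{network loss} is a real polynomial in finitely many network functions.

Every neuron of a feedforward network with admissible activations is a network function. The identity
\[
\log(e^u+e^v)=v+\log(1+e^{u-v})
\]
shows that $\log\sum_ie^{u_i}$ is a network function whenever the $u_i$ are. So is the softmax $e^{u_i}/\sum_je^{u_j}$, which is the sigmoid of $u_i-\log\sum_{j\ne i}e^{u_j}$. Thus the squared, logistic and cross-entropy losses are network losses, and analytic penalties such as weight decay may be added.

Suppose that the data follow a mixture $\sum_l\omega_lN(m_l,\Sigma_l)$, with a network loss $\ell_l$ on the $l$-th component. The risk is then the expectation, for a standard Gaussian $X$, of
\[
\sum_l\omega_l\,\ell_l(\theta,m_l+\Sigma_l^{1/2}X).
\]
This is again a network loss, so mixtures need no separate treatment.

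By the Cauchy estimates, each derivative of positive order of an admissible function is bounded on $\R$. By induction, a network loss and each of its $\theta$-derivatives grow at most polynomially in $x$, locally uniformly in $\theta$. Hence $\cL$ is smooth and can be differentiated under the expectation.

We refer to \cite{vdD} for o-minimal structures. Definable sets include the semialgebraic sets and are closed under Boolean operations, products and projections. A structure is polynomially bounded if every definable function $\R\to\R$ grows at most polynomially at infinity.

Let $K$ be a nonempty finite set of multi-indices $\mathbf k\in\{0,1,2,\dots\}^n$, let $\rho>0$, and let $\phi\in(\frac\pi2,\pi)$. For an integer $p\ge0$, let $S_p$ be the open set of all $y\in\CC^n$ with $\max_\nu|y_\nu|<\rho$ such that, for each $\mathbf k\in K$,
\begin{equation}\label{Sp}
\sum_{\nu=1}^n\mathbf k_\nu|\arg y_\nu|<\phi
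\qquad\text{or}\qquad
|y^{\mathbf k}|<\frac{\rho^{|\mathbf k|}}{p+1}.
\end{equation}
Each $S_p$ contains $[0,\rho)^n$. The next statement combines \cite[Theorem A]{DS} with the definition of the generators of $\RG$ in \cite[Section 2]{DS}, after a rescaling of the variables. The definition is also reproduced in \cite[Section 4]{PS}.

\begin{thm}[van den Dries-Speissegger]\label{thm:DS}
There is a polynomially bounded o-minimal expansion $\RG$ of the real field in which the following functions are definable.
\begin{enumerate}[label=\normalfont(\roman*)]
\item The restriction to a box of a function that is real analytic near that box.
\item Every real valued function on $[0,\rho/2]^n$ of the form $\sum_{p\ge0}f_p$, where $f_p$ is holomorphic on $S_p$ and $\sup_{S_p}|f_p|\le Ce^{-\kappa p}$, for some $K,\rho,\phi$ as above and some $C,\kappa>0$.
\end{enumerate}
\end{thm}

From now on, definable means definable in $\RG$. We will also use the following case of \cite[Theorem 1.6]{DK}, with $q=4$ and $\sigma=0$ in the notation of that paper.

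\begin{thm}[Dereich-Kassing]\label{thm:DK}
Let $f:\R^N\to\R$ be smooth and satisfy the {\L}ojasiewicz inequality at every critical point. Let $\eta>0$ and $\gamma\in(\frac23,1]$. Suppose that $\theta_n$ and $\Delta_n$ are adapted to a filtration $(\mathcal F_n)$, that $\EE[\Delta_n\,|\,\mathcal F_{n-1}]=0$, and that
\[
\theta_n=\theta_{n-1}+\eta\,n^{-\gamma}\big(-\nabla f(\theta_{n-1})+\Delta_n\big).
\]
Then $\theta_n$ converges to a critical point of $f$, almost surely on the event that both $|\theta_n|$ and $\EE[|\Delta_n|^4\,|\,\mathcal F_{n-1}]$ stay bounded.
\end{thm}

\section{Conical representation}\label{sec3}

Fix a box $\Theta\subset\Omega$. For $\epsilon\in(0,1)$, let $\Theta_\epsilon$ be the open $\epsilon$-neighborhood of $\Theta$ in $\CC^N$, and set
\[
D_\epsilon=\{z\in\CC:\dist(z,[0,\infty))<\epsilon\}\cup\cW_{1/\epsilon}.
\]
These sets shrink as $\epsilon$ decreases. We denote by $\cB_m$ the set of real functions $B$ on $\Theta\times[0,\infty)^m$ that have a bounded holomorphic extension to $\Theta_\epsilon\times D_\epsilon^m$ for small $\epsilon$, with
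\[
\lim_{\epsilon\to0}\ \sup_{\Theta_\epsilon\times D_\epsilon^m}|\im B|=0.
\]
This is an algebra containing the real analytic functions of $\theta$. The condition on $\im B$ allows us to compose with activations that have complex singularities.

\begin{lemma}\label{lem:compose}
Let $h:\R\to\R$ be real analytic. Suppose that $h$ extends holomorphically to a wedge, and that $\sup_{\cW_R}|h-b|\to0$ as $R\to\infty$ for some $b\in\R$. If $B\in\cB_m$ and $1\le i\le m$, then $h(z_i+B(\theta,z))$ belongs to $\cB_m$.
\end{lemma}

\begin{proof}
The function $h$ is holomorphic on the union of a wedge and a neighborhood of $\R$. Let $M$ bound the extension of $B$. Given $\eta>0$, choose $R$ such that $|h-b|\le\eta$ on $\cW_R$. Let $\epsilon$ be small, with $1/\epsilon\ge R+2M$, and let $(\theta,z)\in\Theta_\epsilon\times D_\epsilon^m$.

If $z_i\in\cW_{R+2M}$, then $z_i+B\in\cW_R$, so $|h(z_i+B)-b|\le\eta$. Otherwise $z_i$ lies within $\epsilon$ of $[0,\infty)$, and $\re z_i\le R+2M+1$. In this case
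\[
\re(z_i+B)\in[-M-1,\,R+3M+1],\qquad|\im(z_i+B)|\le\epsilon+|\im B|.
\]
The last bound tends to zero uniformly as $\epsilon\to0$, and $h$ is real on $\R$. Hence, for small $\epsilon$, the function $h(z_i+B)$ is holomorphic and bounded on $\Theta_\epsilon\times D_\epsilon^m$, and $|\im h(z_i+B)|\le\eta$ there.
\end{proof}

We say that a list of real analytic maps $w_1,\dots,w_m:\Omega\to\R^d$ is \emph{adapted} to a function $u(\theta,x)$ if the following holds. For every $s\in\{\pm1\}^m$, there are a real analytic map $v:\Omega\to\R^d$ and a function $B\in\cB_m$ such that
\begin{equation}\label{adapted}
u(\theta,x)=v(\theta)\cdot x+B(\theta,z),\qquad z_i:=s_i\,w_i(\theta)\cdot x,
\end{equation}
whenever $\theta\in\Theta$ and $z_1,\dots,z_m\ge0$. The vectors $w_i(\theta)$ are allowed to vanish or coincide.

\begin{lemma}\label{lem:structure}
Any finite collection of network functions has a common adapted list.
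\end{lemma}

\begin{proof}
An adapted list stays adapted when maps are appended to it, so it is enough to treat one function. Every list is adapted to $1,x_1,\dots,x_d$. The functions admitting an adapted list are closed under operation (a), because $\cB_m$ is an algebra containing the analytic functions of $\theta$.

Now take a list adapted to $u$, and let $\sigma$ be admissible. Append to the list the finitely many maps $v$ that occur in \eqref{adapted}, and let $m$ be the new length. Fix a sign vector $s$ for the new list. Its restriction to the old list determines $v$ and $B$, and $v=w_i$ for some $i$. Where all $z_j\ge0$, we have $u=s_i(z_i+s_iB)$. Let $a$ be the slope $a_\pm$ corresponding to the sign $s_i$, and put $h(\zeta)=\sigma(s_i\zeta)-a\zeta$. Then
\[
\sigma(u)=a\,s_iw_i(\theta)\cdot x+\big(a\,s_iB+h(z_i+s_iB)\big).
\]
The term in parentheses belongs to $\cB_m$ by Lemma~\ref{lem:compose}.
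\end{proof}

We next rewrite this in the coordinates of a simplicial cone. For an $m\times d$ matrix $c$ and $t\in\CC^d$, we write $c*t$ for the $m\times d$ array with entries $c_{ij}t_j$.

\begin{prop}\label{prop:cone}
Let $\ell$ be a network loss. There are $\epsilon\in(0,1)$, $m\ge1$, real analytic maps $w_1,\dots,w_m:\Omega\to\R^d$, and for each $s\in\{\pm1\}^m$ a finite family $\mathcal I_s$ of triples $(g,\alpha,G)$, with the following properties.
\begin{enumerate}[label=\normalfont(\roman*)]
\item The function $g$ is real analytic on $\Omega\times\R^{d\times d}$, and $\alpha$ is a multi-index. The function $G$ is bounded and holomorphic on $\Theta_\epsilon\times D_\epsilon^{md}$, and real on $\Theta\times[0,\infty)^{md}$.
\item Let $\theta\in\Theta$, and let $V$ be a real matrix with columns $v_1,\dots,v_d$ such that $c_{ij}:=s_iw_i(\theta)\cdot v_j\ge0$ for all $i,j$. Then for all $t\in[0,\infty)^d$,
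\[
\ell(\theta,Vt)=\sum_{(g,\alpha,G)\in\mathcal I_s}g(\theta,V)\,t^\alpha\,G(\theta,c*t).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Take a list adapted to all the network functions occurring in $\ell$. At $x=Vt$ we have $z_i=\sum_jc_{ij}t_j\ge0$. Substituting \eqref{adapted} into the polynomial and expanding, we obtain a finite sum of terms $g(\theta,V)\,t^\alpha B(\theta,z)$ with $B\in\cB_m$. Choose $\epsilon_0\in(0,1)$ such that all these $B$ are bounded and holomorphic on $\Theta_{\epsilon_0}\times D_{\epsilon_0}^m$, and define
\[
G\big(\theta,(z_{ij})\big)=B\Big(\theta,\sum_jz_{1j},\dots,\sum_jz_{mj}\Big).
\]
Let $\epsilon=\epsilon_0/(3d)$. It remains to check that a sum of $d$ points of $D_\epsilon$ lies in $D_{\epsilon_0}$. This is clear if all the points are within $\epsilon$ of $[0,\infty)$. Otherwise one of them is in $\cW_{1/\epsilon}$. The function $\re z-|\im z|$ is superadditive and exceeds $-2\epsilon$ on $D_\epsilon$. Its value at the sum therefore exceeds $1/\epsilon-2d\epsilon>1/\epsilon_0$.
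\end{proof}

\section{The approximating functions}\label{sec4}

In this section we expand bounded holomorphic functions on $D_\epsilon^n$ in series of entire functions. Fix $\epsilon\in(0,1)$ and set $r=\epsilon/8$. For $\delta\in(0,\frac1{100})$ and $\Lambda>1$, define the convex cone $\cC=\{|\arg z|\le\frac\pi4-\frac\delta2\}$ and the set
\[
\cE=\{|z|\le\Lambda^{-1}\}\ \cup\ \{|\arg z|\le4\delta\}\ \cup\ \{|z|\ge\Lambda,\ |\arg z|\le\tfrac\pi4-\delta\}.
\]

\begin{lemma}\label{lem:path}
We can choose $\delta$ and $\Lambda$, depending only on $\epsilon$, so that the following holds for every $z\in\cE$. The closed disc of radius $2r$ about $z$ lies in $D_\epsilon$. Moreover, there is a path $\Gamma_z\subset D_\epsilon$ from $-4r$ to $z-r$, made of at most two segments, such that $z-s\in r+\cC$ for all $s\in\Gamma_z$.
\end{lemma}

\begin{proof}
Let $R=1/\epsilon+2$. First choose $\delta$ with $2R\tan4\delta\le r$, and then choose $\Lambda\ge1/r$ large. We claim that each $z\in\cE$ satisfies
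\[
\dist(z,[0,\infty))\le r\qquad\text{or}\qquad z\in R+\cC.
\]
For the first and third parts of $\cE$ this follows from the choice of $\Lambda$. If $|\arg z|\le4\delta$, then the first alternative holds when $\re z\le2R$, and the second holds when $\re z\ge2R$. The assertion about the disc is clear in both cases.

In the first case, let $\Gamma_z$ be the segment from $-4r$ to $z-r$. It lies in the $\epsilon$-neighborhood of $[0,\infty)$, which is convex. Along it, $z-s=r+\lambda(z+3r)$ with $\lambda\in[0,1]$. We have $z+3r\in\cC$, since $\re(z+3r)\ge2r$ and $|\im z|\le r$.

In the second case, follow the real axis from $-4r$ to $R-1$, and then the segment to $z-r$. The latter lies in the convex set $\cW_{1/\epsilon}$. At each of the three vertices we have $z-s\in r+\cC$, and this set is convex.
\end{proof}

We keep these values of $\delta$ and $\Lambda$, and set $a=\frac r2\sin\delta$ and $\kappa=a^2/4$. We use the sinc kernel with a Gaussian multiplier, a standard tool in sampling theory \cite{SS}. For $q\ge1$ and a bounded holomorphic function $g$ on $D_\epsilon$, define
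\[
\chi_q(\zeta)=\frac{\sin(aq\zeta)}{\pi\zeta}\,e^{-q\zeta^2},
\qquad
\cT_qg(z)=\int_{-4r}^\infty g(s)\,\chi_q(s-z)\,ds.
\]
The function $\cT_qg$ is entire.

\begin{lemma}\label{lem:approx}
There is a constant $C=C(\epsilon)$ such that, if $|g|\le1$ on $D_\epsilon$, then
\[
|\cT_qg(z)-g(z)|\le Ce^{-\kappa q}\quad\text{for }z\in\cE,
\qquad
|\cT_qg(z)|\le e^{3\Lambda^2q|z|^2}\quad\text{for }z\notin\cE.
\]
\end{lemma}

\begin{proof}
Since $|\sin w|\le|w|e^{|\im w|}$, for every $z\in\CC$ we have
\[
|\cT_qg(z)|\le a\sqrt{q}\;e^{q(a|z|+|z|^2)}\le e^{q(1+|z|+|z|^2)}.
\]
If $z\notin\cE$ then $|z|>\Lambda^{-1}$, and the second estimate follows.

Let $z\in\cE$. The domain $D_\epsilon$ is simply connected, is mapped into itself by positive real translations, and contains the vertical segment from each of its points to the real axis. Also, $\chi_q$ has Gaussian decay in horizontal strips. We can therefore replace the path of integration by $\Gamma_z$ followed by the ray $z+[-r,\infty)$.

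On $\Gamma_z$ and on $z+[r,\infty)$, the variable $\zeta=s-z$ lies in $\pm(r+\cC)$. There $|\zeta|\ge r$ and
\[
\re(\zeta^2)\ge|\zeta|^2\sin\delta\ge2a|\zeta|,
\qquad\text{so}\qquad
|\chi_q(\zeta)|\le\frac{e^{-aq|\zeta|}}{\pi r}\le\frac{e^{-aqr/2}}{\pi r}\,e^{-a|\zeta|/2}.
\]
The integral of $e^{-a|\zeta|/2}$ over any line is at most $4/a$. Hence these parts of the path contribute at most $Ce^{-aqr/2}\le Ce^{-\kappa q}$.

It remains to consider $\int_{-r}^rg(z+\zeta)\chi_q(\zeta)\,d\zeta$. Let $\gamma_\pm$ be the polygonal path with vertices $-r$, $-r\pm\ii a/2$, $r\pm\ii a/2$, $r$. Both paths lie in $\{|\zeta|\le2r\}$. Move the integral to $\gamma_-$, write the sine as a difference of exponentials, and move the term containing $e^{\ii aq\zeta}$ to $\gamma_+$. The residue theorem gives
\[
\int_{-r}^rg(z+\zeta)\chi_q(\zeta)\,d\zeta
=g(z)+\sum_\pm\frac{\pm1}{2\pi\ii}\int_{\gamma_\pm}g(z+\zeta)\,e^{\pm\ii aq\zeta-q\zeta^2}\,\frac{d\zeta}\zeta.
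\]
At a point $\zeta=x\pm\ii y$ of $\gamma_\pm$, the exponential has modulus $e^{-q(x^2+ay-y^2)}$. Here either $y=a/2$, or $|x|=r$ and $0\le y\le a/2$. In both cases the modulus is at most $e^{-\kappa q}$ and $|\zeta|\ge a/2$. This proves the first estimate.
\end{proof}

\begin{prop}\label{prop:series}
Let $G$ be bounded and holomorphic on $\Theta_\epsilon\times D_\epsilon^n$. There are a constant $C_0$ and holomorphic functions $G_p$ on $\Theta_\epsilon\times\CC^n$, $p\ge0$, such that $G=\sum_pG_p$ on $\Theta_\epsilon\times\cE^n$, and
\begin{equation}\label{Gp}
|G_p(\theta,z)|\le C_0\exp\Big(-\kappa p+C_0(p+1)\sum_{\nu:\ z_\nu\notin\cE}|z_\nu|^2\Big)
\end{equation}
on $\Theta_\epsilon\times\CC^n$.
\end{prop}

\begin{proof}
Let $H_q$ be obtained from $G$ by applying $\cT_q$ in each of the variables $z_1,\dots,z_n$. It is holomorphic on $\Theta_\epsilon\times\CC^n$.

For fixed $z_\nu$, the functional $g\mapsto\cT_qg(z_\nu)$ is integration against a finite measure on $[-4r,\infty)$. It therefore preserves boundedness and holomorphy in the other variables, and Lemma~\ref{lem:approx} can be applied one variable at a time. The functional has norm at most $1+C$ if $z_\nu\in\cE$, and at most $e^{3\Lambda^2q|z_\nu|^2}$ otherwise. Thus, with a new constant $C$,
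\begin{equation}\label{Hq}
|H_q(\theta,z)|\le C\exp\Big(3\Lambda^2q\sum_{\nu:\ z_\nu\notin\cE}|z_\nu|^2\Big).
\end{equation}
For $z\in\cE^n$, replacing the $n$ functionals one by one by point evaluations gives $|H_q-G|\le Ce^{-\kappa q}$.

Set $G_0=H_1$ and $G_p=H_{p+1}-H_p$ for $p\ge1$. On $\Theta_\epsilon\times\cE^n$ the series converges to $G$ and \eqref{Gp} holds. If $z\notin\cE^n$, then the sum in \eqref{Gp} is at least $\Lambda^{-2}$. In that case \eqref{Gp} follows from \eqref{Hq}, provided that $C_0\ge2C$ and $C_0\ge(3+\kappa)\Lambda^2$.
\end{proof}

\section{Multisummability}\label{sec5}

We now show that the Gaussian integrals of the terms in Proposition~\ref{prop:cone} are definable. We keep $\epsilon$, $\delta$, $\Lambda$ and $\cE$ from Section~\ref{sec4}. The first step is the choice of a contour. The set $\cE$ is narrow only in the annulus $\Lambda^{-1}<|z|<\Lambda$, and numbers $c_it$ of very different sizes never lie in this annulus at the same time.

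\begin{lemma}\label{lem:contour}
Let $c_i=|c_i|e^{\ii\varphi_i}$ be a finite, possibly empty, family of nonzero complex numbers. Suppose that for all $i,i'$,
\begin{enumerate}[label=\normalfont(\roman*)]
\item $|\varphi_i|\le\frac\pi4+2\delta$ and $|\varphi_i-\varphi_{i'}|\le\frac\pi4+2\delta$;
\item $|\varphi_i-\varphi_{i'}|\le\delta$ whenever $1\le|c_i/c_{i'}|\le e\Lambda^2$.
\end{enumerate}
Then
\[
T=\big\{\tau\in\R:\ |\tau|\le\tfrac\pi4-\delta\ \text{ and }\ |\tau-\varphi_i|\le\tfrac\pi4-\delta\ \text{ for all }i\big\}
\]
is an interval with nonempty interior. Moreover, there is a $1$-Lipschitz function $\tau:\R\to T$ such that $c_ie^{s-\ii\tau(s)}\in\cE$ for all $i$ and all $s\in\R$.
\end{lemma}

\begin{proof}
For the empty family take $\tau=0$. Otherwise, let $\varphi_-$ and $\varphi_+$ be the smallest and largest of the numbers $0$ and $\varphi_i$. By (i), $\varphi_+-\varphi_-\le\frac\pi4+2\delta$. Hence
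\[
T=[\varphi_+-\tfrac\pi4+\delta,\ \varphi_-+\tfrac\pi4-\delta]
\]
has length at least $\frac\pi4-4\delta$, and every $\varphi_i$ is within $3\delta$ of $T$. Define
\[
P_i=\{s:\Lambda^{-1}\le|c_i|e^s\le\Lambda\},
\qquad
\widetilde\tau(s)=\min_i\big(\varphi_i+\dist(s,P_i)\big),
\]
and let $\tau(s)$ be the point of $T$ nearest to $\widetilde\tau(s)$. Both functions are $1$-Lipschitz.

Let $s\in P_i$, so that $\widetilde\tau(s)\le\varphi_i$. If $\dist(s,P_{i'})\ge1$, then $\varphi_{i'}+\dist(s,P_{i'})\ge\varphi_i$ by (i). If $\dist(s,P_{i'})<1$, then $|c_i|$ and $|c_{i'}|$ differ by a factor of at most $e\Lambda^2$, and (ii) gives $\varphi_{i'}\ge\varphi_i-\delta$. Therefore $|\widetilde\tau(s)-\varphi_i|\le\delta$, and so $|\tau(s)-\varphi_i|\le4\delta$. Thus $c_ie^{s-\ii\tau(s)}$ lies in the second part of $\cE$.

If $s\notin P_i$, then $c_ie^{s-\ii\tau(s)}$ lies in the first or third part of $\cE$, because $\tau(s)\in T$.
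\end{proof}

Let $\mathcal A$ be the set of symmetric $d\times d$ matrices with unit diagonal and entries in $[0,1]$. We regard it as a box, using the entries above the diagonal as coordinates. For $d=1$ it is a single point. The next proposition is the main result of this section.

\begin{prop}\label{prop:integral}
Let $G$ be bounded and holomorphic on $\Theta_\epsilon\times D_\epsilon^{md}$, and real on $\Theta\times[0,\infty)^{md}$. For every multi-index $\alpha$ and every $M\ge1$, the function
\[
I_{\alpha,G}(\theta,A,c)=\int_{[0,\infty)^d}t^\alpha\,G(\theta,c*t)\,e^{-t\cdot At/2}\,dt
\]
is definable on $Q:=\Theta\times\mathcal A\times[0,M]^{m\times d}$.
\end{prop}

\begin{proof}
The integral converges since $t\cdot At\ge|t|^2$ on $[0,\infty)^d$. We will verify the hypothesis of Theorem~\ref{thm:DS}(ii) in suitable local coordinates.

\smallskip
\emph{Step 1: coordinates.} There are finitely many ways to order the entries within the columns of $c$, and permuting the last $md$ arguments of $G$ preserves the hypotheses. So it suffices to treat the region where $c_{1j}\ge\dots\ge c_{mj}$ for every $j$. As in Hepp's sector decomposition \cite{Hepp}, each such $c$ can be written as
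\[
c_{ij}=\xi_{1j}\xi_{2j}\cdots\xi_{ij},\qquad \xi\in[0,M]^{m\times d}.
\]
It is therefore enough to prove that $J(\theta,A,\xi):=I_{\alpha,G}(\theta,A,c(\xi))$ is definable on $Q$.

Fix $(\theta^0,A^0,\xi^0)\in Q$. A small neighborhood of this point in $Q$ is a finite union of cubes having the point as a vertex. By compactness, we only need to treat one such cube, which we may shrink. Let $y\in\R^n$ consist of the coordinates of $(\theta-\theta^0,A-A^0,\xi-\xi^0)$, with signs chosen so that the cube is $[0,\rho/2]^n$. Let
\[
Z=\{(h,j):\xi^0_{hj}=0\}.
\]
For $(h,j)\in Z$, the corresponding coordinate of $y$ is $\xi_{hj}$ itself. For each pair $(i,j)$, define the multi-index $\mathbf k^{ij}$ by
\[
y^{\mathbf k^{ij}}=\prod_{h\le i,\ (h,j)\in Z}\xi_{hj}^2.
\]
Let $K$ be the set of all the $\mathbf k^{ij}$, let $\phi=\frac\pi2+2\delta$, and let $S_p$ be given by \eqref{Sp}.

We now allow $y$ to be complex, with $\max_\nu|y_\nu|<\rho$. Let $G_p$ and $C_0$ be given by Proposition~\ref{prop:series}. Choose $\rho<1$ so small that $\theta\in\Theta_\epsilon$, that $\xi_{hj}\ne0$ for $(h,j)\notin Z$, and that
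\begin{gather}
\sum_{(h,j)\notin Z}|\arg\xi_{hj}|\le\delta,
\qquad
\rho(M+1)^m<\frac1{e\Lambda^2},\label{rho1}\\
\sin2\delta-d\rho\ge\delta,
\qquad
C_0\,m(M+1)^{2m}\rho^2\le\frac\delta4.\label{rho2}
\end{gather}
This choice does not depend on $p$.

\smallskip
\emph{Step 2: small and large entries.} Fix $p\ge0$ and $y\in S_p$. Call $(i,j)$ \emph{small} if the second alternative in \eqref{Sp} holds for $\mathbf k^{ij}$, and \emph{large} otherwise. If $(i,j)$ is small, then $\mathbf k^{ij}\neq0$, and so
\begin{equation}\label{small}
(p+1)|c_{ij}|^2\le(M+1)^{2m}\rho^2.
\end{equation}
If $(i,j)$ is large, then $c_{ij}\ne0$ and the first alternative in \eqref{Sp} holds. Together with \eqref{rho1}, this gives
\[
\sum_{h\le i}|\arg\xi_{hj}|\le\frac\pi4+2\delta.
\]
Hence, for each fixed $j$, the large entries $c_{ij}$ satisfy hypothesis (i) of Lemma~\ref{lem:contour}, with $\varphi_{ij}=\sum_{h\le i}\arg\xi_{hj}$.

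They also satisfy hypothesis (ii). Indeed, for $i<i'$ we have $c_{i'j}/c_{ij}=\xi_{i+1,j}\cdots\xi_{i'j}$. If one of these factors has its index in $Z$, then $|c_{i'j}/c_{ij}|<1/(e\Lambda^2)$ by \eqref{rho1}. If none has, then $|\varphi_{i'j}-\varphi_{ij}|\le\delta$, again by \eqref{rho1}. Let $T_j(y)$ be the interval that Lemma~\ref{lem:contour} assigns to the large entries of column $j$.

\smallskip
\emph{Step 3: bounds for the integrand.} Define
\[
F_p(y,t)=t^\alpha\,G_p(\theta,c*t)\,e^{-t\cdot At/2},
\]
where $t\cdot At=\sum A_{jl}t_jt_l$. This function is holomorphic in $y$ and entire in $t$. Suppose that $-\arg t_j\in T_j(y)$ for all $j$. Then $\re(t_jt_l)\ge|t_j||t_l|\sin2\delta$. Since $A^0$ has unit diagonal and nonnegative entries, \eqref{rho2} gives
\[
\re(t\cdot At)\ge(\sin2\delta-d\rho)|t|^2\ge\delta|t|^2.
\]
By \eqref{small} and \eqref{rho2}, the small entries contribute at most $\delta|t|^2/4$ to the exponent in \eqref{Gp}. For a large entry we have $|\arg(c_{ij}t_j)|\le\frac\pi4-\delta$, so either $c_{ij}t_j\in\cE$ or $|c_{ij}t_j|<\Lambda$. Therefore
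\begin{equation}\label{rough}
|F_p(y,t)|\le C(p)\,|t|^{|\alpha|}e^{-\delta|t|^2/4},
\end{equation}
where $C(p)$ does not depend on $y$ or $t$. If in addition $c_{ij}t_j\in\cE$ for all large $(i,j)$, then
\begin{equation}\label{fine}
|F_p(y,t)|\le C_0\,e^{-\kappa p}\,|t|^{|\alpha|}e^{-\delta|t|^2/4}.
\end{equation}

\smallskip
\emph{Step 4: the functions $f_p$.} Choose Lipschitz functions $\tau_j:\R\to T_j(y)$. Let $f_p(y)$ be the integral of $F_p(y,t)\,dt_1\cdots dt_d$ over the product of the curves $t_j=e^{s-\ii\tau_j(s)}$, $s\in\R$. By \eqref{rough} and Cauchy's theorem, applied in one variable at a time, $f_p(y)$ does not depend on the choice of the $\tau_j$. We use three different choices.

First, take each $\tau_j$ to be a constant in the interior of $T_j(y)$. Let $y'\in S_p$ be close to $y$. Smallness is an open condition, so every entry that is large at $y'$ is also large at $y$. The arguments of these entries vary continuously near $y$. Hence $\tau_j\in T_j(y')$, and $f_p$ is given near $y$ by an integral over one fixed contour. By \eqref{rough}, it is holomorphic on $S_p$.

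Second, take the functions $\tau_j$ provided by Lemma~\ref{lem:contour}. Then \eqref{fine} holds on the whole contour, and $|dt_j|\le\sqrt2\,d|t_j|$. It follows that $\sup_{S_p}|f_p|\le Ce^{-\kappa p}$, with $C$ independent of $p$.

Third, for $y\in[0,\rho/2]^n$ all the $c_{ij}$ are nonnegative, and we take $\tau_j=0$. Then $c*t\in\cE^{md}$. Proposition~\ref{prop:series}, \eqref{fine} and dominated convergence give $\sum_pf_p(y)=J$.

Theorem~\ref{thm:DS}(ii) now shows that $J$ is definable on the cube.
\end{proof}

\section{The main argument}\label{sec6}

In this section we assemble the integrals over cones and then prove the convergence results.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Smoothness was shown in Section~\ref{sec2}. Fix a box $\Theta\subset\Omega$, and let $w_1,\dots,w_m$ and $\mathcal I_s$ be given by Proposition~\ref{prop:cone}. Let $M\ge1$ bound all the $|w_i|$ on $\Theta$.

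Consider finite families of pairs $(V,s)$, where $V$ is an invertible $d\times d$ matrix and $s\in\{\pm1\}^m$. We call such a family a \emph{subdivision for $\theta$} if
\begin{enumerate}[label=\normalfont(\alph*)]
\item the cones $V[0,\infty)^d$ cover $\R^d$ and have disjoint interiors;
\item for each pair, the columns $v_j$ of $V$ are unit vectors with $v_j\cdot v_l\ge0$ and $s_iw_i(\theta)\cdot v_j\ge0$ for all $i,j,l$.
\end{enumerate}

Every $\theta\in\Theta$ has a subdivision with at most $N_0=N_0(m,d)$ members. To see this, cut $\R^d$ by the coordinate hyperplanes and by the hyperplanes $w_i(\theta)^\perp$ for which $w_i(\theta)\ne0$. This gives at most $2^{m+d}$ closed polyhedral cones with nonempty interior. Each lies in an orthant and has at most $\binom{m+d}{d-1}$ extreme rays, and no function $w_i(\theta)\cdot x$ changes sign on it. Triangulating each cone without adding rays gives the subdivision.

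For any subdivision, the substitution $x=Vt$ and Proposition~\ref{prop:cone} yield
\begin{equation}\label{sum}
\cL(\theta)=(2\pi)^{-d/2}\sum_{(V,s)}|\det V|\sum_{(g,\alpha,G)\in\mathcal I_s}g(\theta,V)\,I_{\alpha,G}(\theta,V^{\mathsf T}V,c),
\end{equation}
where $c_{ij}=s_iw_i(\theta)\cdot v_j\in[0,M]$ and $V^{\mathsf T}V\in\mathcal A$.

Thus $\lambda=\cL(\theta)$ if and only if there exists a subdivision for $\theta$, with at most $N_0$ members, for which the right side of \eqref{sum} equals $\lambda$. There are finitely many choices for the number of members and their sign vectors. Conditions (a) and (b) are semialgebraic in the matrices $V$ and the vectors $w_i(\theta)$. The functions $w_i$ and $g$ are definable on $\Theta$ and $\Theta\times[-1,1]^{d\times d}$ by Theorem~\ref{thm:DS}(i). The functions $I_{\alpha,G}$ are definable by Proposition~\ref{prop:integral}. Hence the graph of $\cL|_\Theta$ is a finite union of projections of definable sets, and is definable.

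Every point of $\Omega$ is interior to such a box, so \eqref{loj} follows from Lemma~\ref{lem:loj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
(i) This is the classical argument of {\L}ojasiewicz. Suppose that the solution has a limit point $\theta_*$. Then $e(t)=\cL(\theta(t))-\cL(\theta_*)$ decreases to zero. If it reaches zero, the solution is constant from then on. Otherwise, while $\theta(t)$ is near $\theta_*$, \eqref{loj} gives
\[
|\dot\theta|\le-C\frac d{dt}\,e(t)^{1-\beta},\qquad \dot e(t)\le-C^{-1}e(t)^{2\beta}.
\]
Start at a time when $\theta(t)$ is very close to $\theta_*$. The first inequality shows that the solution stays near $\theta_*$, and that $|\theta(t)-\theta_*|\le Ce(t)^{1-\beta}$. The second gives $e(t)=O(t^{-1/(2\beta-1)})$. The limit of a convergent solution is a critical point.

(ii) The Lipschitz bound gives
\[
\cL(\theta_n)-\cL(\theta_{n+1})\ge\Big(\frac1\eta-\frac H2\Big)|\theta_{n+1}-\theta_n|^2.
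\]
Since $|\theta_{n+1}-\theta_n|=\eta|\nabla\cL(\theta_n)|$, Lemma~\ref{lem:descent} applies at any limit point.

(iii) Put $\Delta_n=\nabla\cL(\theta_{n-1})-\nabla_\theta\ell(\theta_{n-1},X_n)$. Given $X_1,\dots,X_{n-1}$, it has mean zero. Its conditional fourth moment is a locally bounded function of $\theta_{n-1}$, by the polynomial growth of $\nabla_\theta\ell$. The result follows from Theorems~\ref{thm1} and~\ref{thm:DK}.
\end{proof}

For the EM algorithm we need one more estimate, which keeps the means bounded.

\begin{lemma}\label{lem:bounded}
Let $Y$ have law $\sum_l\omega_lN(m_l,\Sigma)$, with $\omega_l>0$ and $\Sigma$ positive definite. Fix positive weights $\pi_i$, and write $\|v\|^2=v\cdot\Sigma^{-1}v$. There are $\lambda<1$ and $C>0$ such that the update \eqref{em} satisfies
\[
\|\mu_i^+\|\le\lambda\|\mu_i\|+C
\]
for all $\mu_1,\dots,\mu_k\in\R^d$ and all $i$.
\end{lemma}

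\begin{proof}
Let $a_i=\EE\,\psi_i(Y)$ and $b=\max_l\|m_l\|$. Choose $\lambda\in(0,1)$ such that $(I+\Sigma)^{-1}\le\lambda^2\Sigma^{-1}$. The denominator of $\psi_i$ is at most one. Keeping only the first component of $Y$, we obtain
\[
a_i\ge\pi_i\,\EE\,e^{-|Y-\mu_i|^2/2}\ge\frac{\pi_i\,\omega_1}{\sqrt{\det(I+\Sigma)}}\exp\Big(-\frac{\lambda^2}2\|\mu_i-m_1\|^2\Big).
\]
On the other hand, Jensen's inequality and $\psi_i\le1$ give, for every $\zeta\in\R^d$,
\[
a_i\,e^{\zeta\cdot\mu_i^+}\le\EE\big[\psi_i(Y)e^{\zeta\cdot Y}\big]\le\exp\Big(\frac12\zeta\cdot\Sigma\zeta+\max_l\zeta\cdot m_l\Big).
\]
Taking $\zeta=\Sigma^{-1}\mu_i^+$, we find
\[
\|\mu_i^+\|^2-2b\|\mu_i^+\|\le-2\log a_i\le\lambda^2(\|\mu_i\|+b)^2+C.
\]
Completing the square proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $\theta$ consist of the means and, if the weights are free, of $\pi_1,\dots,\pi_{k-1}$. It ranges over the convex open set $\Omega$ on which all $k$ weights are positive. Up to a constant, the negative expected log-likelihood is
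\[
\cL(\theta)=-\EE\log\sum_{i=1}^k\exp\Big(\mu_i\cdot Y-\frac12|\mu_i|^2+\log\pi_i\Big).
\]
By Section~\ref{sec2} this is the risk of a network loss, so it satisfies \eqref{loj} at every point of $\Omega$.

Fix $\theta$, let $a_i=\EE\,\psi_i(Y)$, and define the usual surrogate function
\[
U(\theta')=\sum_{i=1}^ka_i\Big(\frac12|\mu_i'-\mu_i^+|^2-\log\pi_i'\Big).
\]
Its minimizer on $\Omega$ is the EM update $\theta^+$. Up to a constant, $U(\theta')-\cL(\theta')$ is the expected Kullback-Leibler divergence of the vector $(\psi_i(Y))_i$ at $\theta$ from the same vector at $\theta'$. It is therefore smallest at $\theta'=\theta$, and so
\[
\cL(\theta)-\cL(\theta^+)\ge U(\theta)-U(\theta^+)\ge0,\qquad\nabla\cL(\theta)=\nabla U(\theta).
\]
Let $\theta$ range over a compact subset of $\Omega$. By continuity, the $a_i$ are bounded below and $\theta^+$ stays in a compact subset of $\Omega$. Hence the eigenvalues of the Hessian of $U$ on the segment $[\theta,\theta^+]$ lie between two positive constants. Since $\nabla U(\theta^+)=0$, we get
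\[
\cL(\theta)-\cL(\theta^+)\ge c\,|\theta^+-\theta|^2,\qquad|\theta^+-\theta|\ge c\,|\nabla\cL(\theta)|
\]
for some $c>0$. Lemma~\ref{lem:descent} gives the convergence and the rate in (i). The limit is a fixed point because the update is continuous.

In case (ii), Lemma~\ref{lem:bounded} shows that every EM sequence is bounded. It therefore has a limit point, and (i) applies.
\end{proof}

\section{Appendix}\label{sec7}

For completeness we include two known arguments. The first is the polynomially bounded case of Kurdyka's inequality \cite{Kur}.

\begin{lemma}\label{lem:loj}
Let $f$ be smooth and definable on a neighborhood of $\theta_*$. Then $f$ satisfies the {\L}ojasiewicz inequality at $\theta_*$.
\end{lemma}

\begin{proof}
Let $B$ be a small closed ball about $\theta_*$, and let $h=|f-f(\theta_*)|$. We may assume that $h$ is not identically zero on $B$. For small $s>0$, the set $B\cap\{h=s\}$ is nonempty and compact. By definable choice, there is a definable curve $\theta(s)$ that minimizes $|\nabla f|$ on this set.

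For small $s$ the curve is $C^1$, and its coordinates are monotone and bounded. Hence $|\theta'|$ is integrable near zero. Differentiating $h(\theta(s))=s$ gives
\[
|\nabla f(\theta(s))|\,|\theta'(s)|\ge1.
\]
In a polynomially bounded o-minimal structure, every positive definable function on an interval $(0,s_0)$ is asymptotic to a multiple of a power as $s\to0$, by Miller's theorem \cite{Mil}. Thus $|\theta'(s)|\sim cs^{-\beta}$, and integrability forces $\beta<1$. By the choice of $\theta(s)$, we conclude that $h^\beta\le C|\nabla f|$ near $\theta_*$. We may increase $\beta$ so that it lies in $(\frac12,1)$.
\end{proof}

The second is the convergence criterion for descent sequences; see Absil-Mahony-Andrews \cite{AMA} and Attouch-Bolte \cite{AB}.

\begin{lemma}\label{lem:descent}
Let $f$ be $C^1$ on an open set and satisfy the {\L}ojasiewicz inequality at $\theta_*$, with exponent $\beta$. Let $\theta_*$ be a limit point of a sequence $(\theta_n)$ along which $f$ is nonincreasing. Suppose that there is $c>0$ such that
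\[
f(\theta_n)-f(\theta_{n+1})\ge c\,|\theta_{n+1}-\theta_n|^2,\qquad|\theta_{n+1}-\theta_n|\ge c\,|\nabla f(\theta_n)|
\]
whenever $\theta_n$ lies in a fixed neighborhood of $\theta_*$. Then $\nabla f(\theta_*)=0$ and $|\theta_n-\theta_*|=O(n^{-\nu})$, where $\nu=(1-\beta)/(2\beta-1)$.
\end{lemma}

\begin{proof}
The numbers $e_n=f(\theta_n)-f(\theta_*)$ decrease to zero. For $\theta_n$ near $\theta_*$, the hypotheses give
\[
e_n-e_{n+1}\ge c'e_n^\beta\,|\theta_{n+1}-\theta_n|,\qquad e_n-e_{n+1}\ge c'e_n^{2\beta}.
\]
The first inequality and the concavity of $s^{1-\beta}$ imply
\[
|\theta_{n+1}-\theta_n|\le C\big(e_n^{1-\beta}-e_{n+1}^{1-\beta}\big).
\]
This also holds when $e_n=0$, since then $\theta_{n+1}=\theta_n$. Summing from an index at which $\theta_n$ is very close to $\theta_*$, we see that the sequence stays near $\theta_*$ and converges to it, with $|\theta_n-\theta_*|\le Ce_n^{1-\beta}$. In particular $\nabla f(\theta_n)\to0$.

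While $e_{n+1}>0$, the second inequality and the convexity of $s^{1-2\beta}$ give $e_{n+1}^{1-2\beta}-e_n^{1-2\beta}\ge(2\beta-1)c'$. Hence $e_n=O(n^{-1/(2\beta-1)})$, and the rate follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMA} P.-A. Absil, R. Mahony and B. Andrews, \emph{Convergence of the iterates of descent methods for analytic cost functions}, SIAM J. Optim. 16 (2005), 531--547.

\bibitem{AB} H. Attouch and J. Bolte, \emph{On the convergence of the proximal algorithm for nonsmooth functions involving analytic features}, Math. Program. 116 (2009), 5--16.

\bibitem{CM} R. Cluckers and D. J. Miller, \emph{Stability under integration of sums of products of real globally subanalytic functions and their logarithms}, Duke Math. J. 156 (2011), 311--348.

\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. 44 (2000), 884--888.

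\bibitem{DK} S. Dereich and S. Kassing, \emph{Convergence of stochastic gradient descent schemes for {\L}ojasiewicz-landscapes}, arXiv:2102.09385.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{DS} L. van den Dries and P. Speissegger, \emph{The field of reals with multisummable series and the exponential function}, Proc. London Math. Soc. (3) 81 (2000), 513--565.

\bibitem{EJRW} S. Eberle, A. Jentzen, A. Riekert and G. S. Weiss, \emph{Existence, uniqueness, and convergence rates for gradient flows in the training of artificial neural networks with ReLU activation}, arXiv:2108.08106.

\bibitem{Uni} \emph{Global convergence of EM for univariate Gaussian mixtures with free weights}, arXiv:2612.34252.

\bibitem{GRV} T. W. Grimm, G. Ravazzini and M. van Vliet, \emph{Taming non-analyticities of QFT observables}, arXiv:2407.08815.

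\bibitem{Hepp} K. Hepp, \emph{Proof of the Bogoliubov-Parasiuk theorem on renormalization}, Comm. Math. Phys. 2 (1966), 301--326.

\bibitem{IJ} S. Ibragimov and A. Jentzen, \emph{Unified convergence analysis for gradient descent optimization methods in the training of deep neural networks}, arXiv:2607.04233.

\bibitem{JR} A. Jentzen and A. Riekert, \emph{On the existence of global minima and convergence analyses for gradient descent methods in the training of deep neural networks}, arXiv:2112.09684.

\bibitem{JZBWJ} C. Jin, Y. Zhang, S. Balakrishnan, M. J. Wainwright and M. I. Jordan, \emph{Local maxima in the likelihood of Gaussian mixture models: structural results and algorithmic consequences}, Advances in Neural Information Processing Systems 29, 2016.

\bibitem{Kur} K. Kurdyka, \emph{On gradients of functions definable in o-minimal structures}, Ann. Inst. Fourier 48 (1998), 769--783.

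\bibitem{Loj} S. {\L}ojasiewicz, \emph{Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels}, in Les \'equations aux d\'eriv\'ees partielles, CNRS, Paris, 1963, 87--89.

\bibitem{Mil} C. Miller, \emph{Exponentiation is hard to avoid}, Proc. Amer. Math. Soc. 122 (1994), 257--259.

\bibitem{PS} A. Padgett and P. Speissegger, \emph{Definability of complex functions in o-minimal structures}, arXiv:2506.15119.

\bibitem{SS} G. Schmeisser and F. Stenger, \emph{Sinc approximation with a Gaussian multiplier}, Sampl. Theory Signal Image Process. 6 (2007), 199--221.

\bibitem{Tou} J.-C. Tougeron, \emph{Sur les ensembles semi-analytiques avec conditions Gevrey au bord}, Ann. Sci. \'Ecole Norm. Sup. (4) 27 (1994), 173--208.

\bibitem{Wat} S. Watanabe, \emph{Algebraic geometry and statistical learning theory}, Cambridge University Press, 2009.

\bibitem{Wu} C. F. J. Wu, \emph{On the convergence properties of the EM algorithm}, Ann. Statist. 11 (1983), 95--103.

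\bibitem{XHM} J. Xu, D. Hsu and A. Maleki, \emph{Global analysis of Expectation Maximization for mixtures of two Gaussians}, arXiv:1608.07630.

\bibitem{ZLS} R. Zhao, Y. Li and Y. Sun, \emph{Statistical convergence of the EM algorithm on Gaussian mixture models}, arXiv:1810.04090.

\bibitem{ZXFD} M. Zhou, W. Xu, M. Fazel and S. S. Du, \emph{Global convergence of gradient EM for over-parameterized Gaussian mixtures}, arXiv:2506.06584.

\end{thebibliography}

\end{document}
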